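\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[From admissible pushouts to pullbacks]{From arbitrary admissible pushouts of graphs\\ to pullbacks of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

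\begin{document}

\begin{abstract}
Admissible graph homomorphisms contravariantly induce homomorphisms of Leavitt path algebras and of graph C*-algebras. Hajac and Tobolski proved that the pushout of two admissible homomorphisms induces a pullback if one of them is injective and two conditions on breaking vertices hold. We determine what happens without these three hypotheses. For every pushout in the admissible category, we show that the pullback of the Leavitt path algebras is the Leavitt path algebra of an explicit out-splitting of the pushout graph. The induced square is a pullback if and only if the singular vertices form a pushout of sets. For graph C*-algebras, we obtain a necessary and sufficient criterion by adding one condition on infinite paths. This condition is automatic in the unital case, and it can fail exactly over the graphs that contain a ray. As applications, we treat all finite colimits and obtain Mayer--Vietoris sequences for pullbacks that are surjective on neither side.
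\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
A directed graph determines a Leavitt path algebra and a graph C*-algebra, and much of the structure of these algebras can be read from the graph (see~\cite{aas}). This is particularly useful in noncommutative topology, where quantum spheres and even quantum balls are given by graphs~\cite{hs02,hs08}. Since gluing spaces corresponds to taking pullbacks of algebras, one wants to know when gluing graphs does so too.

Hajac, Reznikoff, and Tobolski~\cite{hrt} gave sufficient conditions for a union of two graphs to induce a pullback of C*-algebras. Brooker and Spielberg~\cite{bs} found a necessary and sufficient condition for unions, in the wider setting of relative graphs. Hajac and Tobolski~\cite{ht} then went past unions by means of admissible graph homomorphisms, which are the discrete case of Katsura's regular factor maps~\cite{k06}. Their main result \cite[Theorems~6.4 and~6.5]{ht} concerns admissible homomorphisms
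\begin{equation}\label{span}
E\stackrel{f}{\longleftarrow}G\stackrel{g}{\longrightarrow}F .
\end{equation}
It says that the pushout graph $P:=E\amalg_GF$ yields pullbacks of Leavitt path algebras and of graph C*-algebras if $f$ is injective and its breaking vertices satisfy two conditions, called (P2) and~(P3).

There are related theorems for higher-rank graphs~\cite{kpsw}, topological graphs~\cite{gqt}, and groupoids~\cite{ck}. To our knowledge, all these results concern pullbacks that are surjective on at least one side. Spielberg, \'Smidoda, and Tobolski~\cite{sst} recently solved a dual problem by showing that equalizers of graphs induce coequalizers of graph algebras. Taylor~\cite{t} constructed limits of \'etale groupoids with actors as morphisms, motivated by the question whether groupoid C*-algebras preserve limits.

The first aim of this paper is to compute the pullback of Leavitt path algebras for \emph{every} pushout in the admissible category. We assume nothing about injectivity, breaking vertices, or the size of the graphs. Such a pushout exists as soon as \eqref{span} can be completed to some commutative square of admissible homomorphisms (Proposition~\ref{exist}). By splitting infinite emitters of $P$, we construct a graph $\hP$ such that, over any field~$k$,
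\[
L_k(E)\underset{L_k(G)}{\times}L_k(F)\;\cong\;L_k(\hP)
\]
(Theorem~\ref{mainL}). The square induced by $P$ itself is a pullback if and only if the singular vertices form a pushout of sets:
\begin{equation}\tag{S}
\sing(P)=\sing(E)\underset{\sing(G)}{\amalg}\sing(F).
\end{equation}
This always holds for row-finite graphs. For injective $f$, it is equivalent to (P2) and (P3), so these two conditions are also necessary (Corollary~\ref{oneinj}).

The second aim is to settle the same question for C*-algebras. In~\cite{ht}, the C*-algebraic theorem is deduced from the algebraic one by a result of Chirvasitu~\cite{c} that uses surjectivity. Without surjectivity, the two answers differ. We isolate a combinatorial condition (I) on infinite paths and prove that $C^*(\hP)$ maps isomorphically onto the pullback if and only if (I) holds. Thus the induced square of C*-algebras is a pullback if and only if both (S) and (I) hold (Theorem~\ref{mainC}). Condition (I) is automatic if $P$ contains no ray, that is, no infinite path with distinct vertices. This covers all unital graph C*-algebras. Conversely, every graph that contains a ray is a pushout for which the Leavitt square is a pullback and the C*-square is not (Theorem~\ref{ray}).

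Section~2 fixes the notation. In Section~3, we describe pushouts in the admissible category and introduce $\hP$, (S), and~(I). Section~4 contains the main theorems. As both $f^*$ and $g^*$ may be injective, we cannot argue with kernels. Instead, we use matrix units coming from $P$ to reduce the problem to commutative subalgebras, where it becomes a question of connectedness. Section~5 gives applications to one-injective pushouts, finite colimits, K-theory, and quantum spheres.

\section{Graphs, morphisms, and algebras}

\subsection{The admissible category of graphs}
A \emph{graph} $H=(H^0,H^1,s,t)$ consists of arbitrary sets of vertices and edges together with source and target maps. A vertex is \emph{regular} if it emits a finite non-zero number of edges. Otherwise, it is a sink or an infinite emitter, and we call it \emph{singular}. We write $H^0=\reg(H)\sqcup\sing(H)$. Paths $e_1e_2\ldots$ satisfy $t(e_i)=s(e_{i+1})$, vertices are paths of length zero, and $FP(H)$ is the set of finite paths. The length of $\alpha$ is denoted by~$|\alpha|$. For an infinite path $y=y_1y_2\ldots$ and $n\geq0$, we put $y(n):=s(y_{n+1})$. We call $y$ a \emph{ray} if the vertices $y(n)$ are pairwise distinct.

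\begin{definition}[\cite{ht}]
A graph homomorphism $\varphi\colon H'\to H$ is \emph{admissible} if it is
\begin{enumerate}
\item \emph{proper}: finite-to-one on vertices and on edges,
\item \emph{target bijective}: it maps $t^{-1}(v)$ bijectively onto $t^{-1}(\varphi(v))$ for every vertex $v$ of~$H'$,
\item \emph{regular}: $\varphi(\sing(H'))\subseteq\sing(H)$.
\end{enumerate}
Graphs and admissible homomorphisms form the \emph{admissible category}.
\end{definition}

Let $\varphi$ be admissible, $\alpha\in FP(H)$, and $\varphi(v)=t(\alpha)$. By induction on $|\alpha|$, exactly one path in $H'$ ends at $v$ and is mapped to~$\alpha$. We denote this \emph{lift} by~$\alpha^v$.

\subsection{Graph algebras as contravariant functors}
Let $k$ be a field. The \emph{Leavitt path algebra} $L_k(H)$ is generated by mutually orthogonal idempotents $S_v$, $v\in H^0$, and elements $S_e,S_e^*$, $e\in H^1$, subject to
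\begin{gather*}
S_{s(e)}S_e=S_e=S_eS_{t(e)},\qquad S_{t(e)}S_e^*=S_e^*=S_e^*S_{s(e)},\\
S_e^*S_{e'}=\delta_{e,e'}S_{t(e)},\qquad S_v=\sum_{e\in s^{-1}(v)}S_eS_e^*\quad\text{for }v\in\reg(H).
\end{gather*}
For $\alpha=e_1\ldots e_n$, put $S_\alpha:=S_{e_1}\cdots S_{e_n}$ and $S_\alpha^*:=S_{e_n}^*\cdots S_{e_1}^*$, and let $S_v^*:=S_v$. The elements $S_\alpha S_\beta^*$ with $t(\alpha)=t(\beta)$ span $L_k(H)$, and giving them the degree $|\alpha|-|\beta|$ defines a $\ZZ$-grading. The \emph{graph C*-algebra} $C^*(H)$ is the enveloping C*-algebra of $L_{\mathbb C}(H)$. It carries the gauge action of $U(1)$ determined by the grading. We write $L_k(H)_0$ and $C^*(H)_0$ for the degree-zero parts.

We use the graded and the gauge-invariant uniqueness theorems \cite[Theorems~2.2.15 and~5.2.12]{aas}. They state that a graded homomorphism defined on $L_k(H)$, or a $U(1)$-equivariant $*$-homomorphism defined on $C^*(H)$, is injective if it annihilates no~$S_v$.

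By \cite[Theorem~4.5 and Corollary~4.8]{ht}, an admissible $\varphi\colon H'\to H$ functorially induces a graded homomorphism $L_k(H)\to L_k(H')$ and a gauge-equivariant $*$-homomorphism $C^*(H)\to C^*(H')$. We denote both by~$\varphi^*$. They are given by
\begin{equation}\label{induced}
\varphi^*(S_\alpha S_\beta^*)=\sum_{v\in\varphi^{-1}(t(\alpha))}S_{\alpha^v}S_{\beta^v}^*,\qquad t(\alpha)=t(\beta).
\end{equation}

\subsection{Boundary paths}
The \emph{boundary-path space} $\partial H$ consists of the infinite paths and of the finite paths ending at singular vertices (see~\cite{w}). Every vertex is the source of a boundary path. Let $Z(\alpha)$ be the set of boundary paths beginning with~$\alpha$. The sets $Z(\alpha)\setminus\bigcup_{e\in X}Z(\alpha e)$, where $X\subseteq s^{-1}(t(\alpha))$ is finite, form a basis of compact open sets for a Hausdorff topology.

Let $S_\alpha\xi_x:=\xi_{\alpha x}$ if $t(\alpha)=s(x)$, and $S_\alpha\xi_x:=0$ otherwise, and let $S_\alpha^*$ act by the transposed matrix. This defines representations of $L_k(H)$ on the vector space with basis $\{\xi_x\}_{x\in\partial H}$ and of $C^*(H)$ on~$\ell^2(\partial H)$. They show that all $S_v$ are non-zero. Acting on $\xi_v$, we also see that
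\begin{equation}\label{gap}
S_v-\sum_{e\in X}S_eS_e^*\neq0\qquad\text{for $v\in\sing(H)$ and finite $X\subseteq s^{-1}(v)$.}
\end{equation}

The representation on $\ell^2(\partial H)$ is faithful on $C^*(H)_0$. Indeed, it suffices to apply the gauge-invariant uniqueness theorem to the homomorphism into $C(U(1),B(\ell^2(\partial H)))$ that sends $S_\alpha$ to the function $z\mapsto z^{|\alpha|}S_\alpha$. Now, $S_\alpha S_\alpha^*$ acts as the characteristic function of~$Z(\alpha)$. By the Stone--Weierstrass theorem, we can therefore identify the closed span of these projections with $C_0(\partial H)$. Taking the diagonal of an operator gives a completely contractive projection
\[
\Phi\colon C^*(H)_0\longrightarrow C_0(\partial H),\qquad \Phi(S_\alpha S_\beta^*)=\delta_{\alpha,\beta}S_\alpha S_\alpha^*\quad\text{for }|\alpha|=|\beta|.
\]
An admissible $\varphi\colon H'\to H$ maps $\partial H'$ into $\partial H$ by regularity, and \eqref{induced} yields
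\begin{equation}\label{natural}
\Phi\circ\varphi^*=\varphi^*\circ\Phi\ \text{ on }C^*(H)_0,\qquad \varphi^*(h)=h\circ\varphi\ \text{ for }h\in C_0(\partial H).
\end{equation}

\section{Pushouts of graphs}
\noindent
Fix admissible homomorphisms~\eqref{span}. Let
\begin{equation}\label{square}
\begin{gathered}
\xymatrix@R=5mm{&P&\\ E\ar[ur]^{\iota_E}&&F\ar[ul]_{\iota_F}\\ &G\ar[ul]^f\ar[ur]_g&}
\end{gathered}
\end{equation}
be their pushout in the category of graphs and all graph homomorphisms, so that $P^i=E^i\amalg_{G^i}F^i$. It is convenient to put
\[
V:=E\sqcup F,\qquad \pi:=\iota_E\sqcup\iota_F\colon V\longrightarrow P,
\]
and to regard $f$ and $g$ as admissible homomorphisms $G\to V$. Then $\pi$ is their coequalizer. It is surjective, and it is admissible if and only if $\iota_E$ and $\iota_F$ are.

\subsection{Pushouts in the admissible category}
The \emph{gluing graph} $\Gamma$ has the set of \emph{nodes} $V^0$ and the set of \emph{links} $G^0$, where the link $u$ joins $f(u)$ to~$g(u)$. Connectedness and distance in $\Gamma$ are understood without regard to orientation. The components $\Gamma_p$ of $\Gamma$ are indexed by $p\in P^0$. The component $\Gamma_p$ has the nodes $V_p:=\pi^{-1}(p)$ and the links $G_p:=(\pi f)^{-1}(p)$.

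The following extends \cite[Lemma~3.8]{ht}, where $f$ or $g$ is injective.

\begin{proposition}\label{exist}
The following are equivalent:
\begin{enumerate}
\item[(a)] the diagram \eqref{span} has a pushout in the admissible category,
\item[(b)] there is an admissible homomorphism $j\colon V\to H$ with $jf=jg$,
\item[(c)] every $V_p$ is finite, and $\pi$ is injective on $t^{-1}(v)$ for every $v\in V^0$,
\item[(d)] $\pi$ is admissible.
\end{enumerate}
In this case, \eqref{square} is the pushout in the admissible category. The conditions hold whenever all components of $\,\Gamma$ are finite trees.
\end{proposition}
\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) holds because $j$ factors through~$\pi$.

Define $\Gamma'$ in the same way as $\Gamma$, but with the nodes $V^1$ and the links~$G^1$. The node sets of its components are the sets $\pi^{-1}(e)$, $e\in P^1$. The target bijectivity of $f$ and $g$ says that the target maps define a covering $\Gamma'\to\Gamma$. Hence $t\colon\pi^{-1}(e)\to V_{t(e)}$ is always surjective, and it is bijective if $\Gamma_{t(e)}$ is a tree. In particular, (c) holds if all $\Gamma_p$ are finite trees.

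Assume~(c). By the previous paragraph, $\pi$ is target bijective, and hence also proper. Let $p\in\reg(P)$. By properness, neither $V_p$ nor $G_p$ contains an infinite emitter. As $f$ and $g$ are regular, it follows that $u\in G_p$ is a sink if and only if $f(u)$ is a sink, and likewise for~$g(u)$. Since $\Gamma_p$ is connected, either all or none of its nodes are sinks. Some node emits an edge because $p$ does. Therefore $V_p\subseteq\reg(V)$, which proves~(d).

Finally, assume (d), and write any $j$ as in (b) in the form $j=j'\pi$. Then $j'$ is proper and target bijective because $j$ and $\pi$ are, and $\pi$ is surjective. Every vertex over a sink of $P$ is a sink, and one of the finitely many vertices over an infinite emitter is an infinite emitter. Thus $\sing(P)=\pi(\sing(V))$, so $j'$ is regular. This proves that \eqref{square} is the pushout in the admissible category.
\end{proof}

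If these conditions fail, the functors of Section~2 do not apply to~\eqref{square}. The pullback algebra then need not come from any graph.

\begin{example}
Let $H$ consist of three parallel edges between two distinct vertices, and let $\sigma$ permute the edges cyclically. Take $E=F=H$, $G=H\sqcup H$, $f=\id\sqcup\id$, and $g=\id\sqcup\,\sigma$. The pullback of $f^*$ and $g^*$ is the fixed-point algebra of $\sigma^*$ in $L_k(H)\cong M_4(k)$. This is the commutant of the sum of the trivial and the regular representation of~$\ZZ/3\ZZ$. For $k=\mathbb Q$, we obtain $M_2(\mathbb Q)\times\mathbb Q(\sqrt{-3})$. It is not a Leavitt path algebra over $\mathbb Q$, since the finite-dimensional ones are products of matrix algebras over~$\mathbb Q$.
\end{example}

From now on, \emph{\eqref{square} is a pushout in the admissible category}.

\subsection{Singular vertices and the split pushout}
Consider the equivalence relation on $\sing(V)$ generated by the pairs $(f(u),g(u))$, $u\in\sing(G)$. We call its classes \emph{singular classes} and denote the set of them by~$\Sigma$. Thus $\Sigma=\sing(E)\amalg_{\sing(G)}\sing(F)$. Let $\Sigma_p$ be the finite set of singular classes contained in~$V_p$.

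For $p\in P^0$, let $N_p$ be the set of edges $e\in s^{-1}(p)$ such that some lift of $e$ to $V$ or to $G$ begins at a regular vertex. This set is finite because $V_p$ and $G_p$ are finite. If $p$ is regular, then $N_p=s^{-1}(p)$.

\begin{lemma}\label{classes}
Let $p\in P^0$.
\begin{enumerate}
\item If $e\in s^{-1}(p)\setminus N_p$, then the sources of all lifts of $e$ to $V$ lie in a single class $c(e)\in\Sigma_p$.
\item Each value of $c$ on $s^{-1}(p)\setminus N_p$ is taken infinitely often.
\item The set $\Sigma_p$ is empty if and only if $p$ is regular. If $p$ is a sink, then $|\Sigma_p|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any two lifts of $e$ to $V$ are joined by a chain of pairs $\{f(b),g(b)\}$, where the edges $b$ are lifts of $e$ to~$G$. Each $s(b)$ is singular, so $s(f(b))=f(s(b))$ and $s(g(b))=g(s(b))$ lie in the same singular class.

(2) The source $v\in c(e)$ of a lift of $e$ is singular and is not a sink, so it is an infinite emitter. By properness, $\pi(s^{-1}(v))\setminus N_p$ is infinite, and $c$ takes the value $c(e)$ on this set.

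(3) If $p$ is regular, so are all elements of~$V_p$. If $p$ is an infinite emitter, then $\Sigma_p\neq\emptyset$ by~(1). If $p$ is a sink, then all nodes and links of the connected graph $\Gamma_p$ are sinks.
\end{proof}

Thus $\pi$ induces a surjection $\Sigma\to\sing(P)$. Condition (S) of the introduction asks that it be bijective:
\begin{enumerate}
\item[(S)] $|\Sigma_p|=1$ for every infinite emitter $p$ of $P$.
\end{enumerate}

We extend $c$ to all of $P^1$. If $p$ is regular, put $c(e):=p$ for $e\in N_p$. If $p$ is an infinite emitter, choose an edge $e_p\in s^{-1}(p)\setminus N_p$ and put $c(e):=c(e_p)$ for $e\in N_p$.

\begin{definition}
Let $\hP^0:=\reg(P)\sqcup\Sigma$. Let $\kappa\colon\hP^0\to P^0$ be the identity on $\reg(P)$ and send $\Sigma_p$ to~$p$. The \emph{split pushout} $\hP$ is the graph with the vertex set $\hP^0$ and
\[
\hP^1:=\{(e,w)\in P^1\times\hP^0\mid t(e)=\kappa(w)\},\qquad s(e,w):=c(e),\qquad t(e,w):=w.
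\]
\end{definition}

This is an out-splitting of $P$ as in Bates and Pask~\cite{bp}, where the partition of $s^{-1}(p)$ is allowed to have empty parts and several infinite parts. By Lemma~\ref{classes}, the fibers of $\kappa$ are finite and non-empty, and $\reg(\hP)=\reg(P)$. Therefore $\kappa(e,w):=e$ extends $\kappa$ to an admissible homomorphism $\hP\to P$. It is an isomorphism if and only if (S) holds.

\subsection{Infinite paths}
Given a relation $\rho$ on $V^0$, we call infinite paths $y,z$ in $V$ \emph{$\rho$-parallel} if $\pi(y)=\pi(z)$ and $y(n)\mathrel{\rho}z(n)$ for all $n\geq0$.

\begin{definition}
The \emph{gluing closure} $\approx$ is the smallest reflexive and symmetric relation $\rho$ on $V^0$ with the following properties:
\begin{enumerate}
\item[(R1)] $f(u)\mathrel\rho g(u)$ for all $u\in G^0$, and $v\mathrel\rho v'$ whenever $v,v'$ lie in the same singular class;
\item[(R2)] if $a,b\in V^1$, $\pi(a)=\pi(b)$, and $t(a)\mathrel\rho t(b)$, then $s(a)\mathrel\rho s(b)$;
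\item[(R3)] if $x,y$ are $\rho$-parallel and $y,z$ are $\rho$-parallel, then $s(x)\mathrel\rho s(z)$.
\end{enumerate}
\end{definition}

The smallest such relation exists because these properties hold for the full relation and pass to intersections. It need not be transitive. However, $\approx$-parallelism is an equivalence relation, as one sees by applying (R3) to the tails of $x,y,z$. Our second condition is:
\begin{enumerate}
\item[(I)] $s(y)\approx s(z)$ for all infinite paths $y,z$ in $V$ with $\pi(y)=\pi(z)$.
\end{enumerate}
Passing to tails again, (I) holds if and only if any two infinite paths with the same image are $\approx$-parallel.

\begin{lemma}\label{bounded}
Let $y,z$ be infinite paths in $V$ with $\pi(y)=\pi(z)$. If there is an $m$ such that the distance from $y(n)$ to $z(n)$ in $\Gamma$ is at most $m$ for infinitely many $n$, then $y$ and $z$ are $\approx$-parallel. Consequently, {\rm(I)} holds if
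\begin{equation}\label{liminf}
\liminf_{n\to\infty}\diam\Gamma_{x(n)}<\infty\quad\text{for every infinite path $x$ in $P$.}
\end{equation}
In particular, it holds if $P$ contains no ray.
\end{lemma}
\begin{proof}
For $e\in P^1$, define $\tau_e\colon V_{t(e)}\to V_{s(e)}$ by $\tau_e(v):=s(e^v)$. If $u\in G_{t(e)}$, then $\tau_e(f(u))=f(s(e^u))$ and $\tau_e(g(u))=g(s(e^u))$, so $\tau_e$ preserves adjacency in~$\Gamma$.

Put $x:=\pi(y)$. Let $Y_n$ be the finite set of sequences $(v_0,\ldots,v_m)$ in $V_{x(n)}$ that begin at $y(n)$, end at $z(n)$, and have consecutive terms equal or adjacent. The map $\tau_{x_{n+1}}$ sends $Y_{n+1}$ into~$Y_n$. Infinitely many $Y_n$ are non-empty, so all of them are, and so is their inverse limit. An element of the inverse limit determines lifts $y=y^{(0)},\ldots,y^{(m)}=z$ of~$x$. Consecutive lifts are $\approx$-parallel by (R1), and hence so are $y$ and~$z$.

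For the last claim, note that erasing the loops from an infinite path that visits each vertex finitely often leaves a ray. If there are no rays, every infinite path thus visits some vertex infinitely often, which gives~\eqref{liminf}.
\end{proof}

\section{Pullbacks of graph algebras from admissible pushouts}
\noindent
Since $L_k(V)=L_k(E)\oplus L_k(F)$ and $C^*(V)=C^*(E)\oplus C^*(F)$, the two pullback algebras are
\begin{align*}
A_k&:=L_k(E)\times_{L_k(G)}L_k(F)=\{a\in L_k(V)\mid f^*(a)=g^*(a)\},\\
A&:=C^*(E)\times_{C^*(G)}C^*(F)=\{a\in C^*(V)\mid f^*(a)=g^*(a)\}.
\end{align*}
The first is graded and the second is gauge invariant, so they are also the pullbacks in the categories of $\ZZ$-graded algebras and of $U(1)$-C*-algebras. If $E^0$ and $F^0$ are finite, the same is true in the corresponding unital categories. In each case, the square induced by \eqref{square} is a pullback if and only if $\pi^*$ is an isomorphism onto $A_k$ or $A$, respectively.

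\subsection{The comparison homomorphism}
For $\alpha\in FP(P)$, put $T_\alpha:=\pi^*(S_\alpha)$ and $T_\alpha^*:=\pi^*(S_\alpha^*)$. For $p\in P^0$ and a finite set $X\subseteq s^{-1}(p)$, put
\[
D_p:=\operatorname{span}\{S_v\mid v\in V_p\},\qquad R_{p,X}:=T_p-\sum_{e\in X}T_eT_e^*.
\]
The elements $T_\alpha$, $T_\alpha^*$, and $R_{p,X}$ lie in the pullback. By \eqref{induced}, the idempotents $T_eT_e^*$ and $R_{p,X}$ commute with $D_p$, and
\begin{equation}\label{rules}
T_\alpha S_v=S_{\alpha^v}\ \text{ for }v\in V_{t(\alpha)},\qquad T_e^*D_{s(e)}T_e\subseteq D_{t(e)}.
\end{equation}
Moreover, if $X\supseteq N_p$, then every edge emitted by a regular vertex of $V_p$ or $G_p$ lies over~$X$. Together with \eqref{gap}, this shows that, for such $X$ and all $v\in V_p$, $u\in G_p$,
\begin{equation}\label{vanish}
S_vR_{p,X}=0\iff v\in\reg(V),\qquad S_uf^*(R_{p,X})=0\iff u\in\reg(G).
\end{equation}

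We now assign an idempotent to each vertex of~$\hP$. For $p\in\reg(P)$, let $Q_p:=T_p$. For $C\in\Sigma_p$, let
\[
Q_C:=\sum_{v\in C}S_vR_{p,N_p}+\sum_{e\in N_p,\;c(e)=C}T_eT_e^*.
\]

\begin{lemma}\label{psi}
The formulas
\[
S_w\longmapsto Q_w,\qquad S_{(e,w)}\longmapsto T_eQ_w,\qquad S_{(e,w)}^*\longmapsto Q_wT_e^*
\]
define an injective graded homomorphism $\Psi_k\colon L_k(\hP)\to A_k$ and an injective gauge-equivariant $*$-homomorphism $\Psi\colon C^*(\hP)\to A$. Their compositions with $\kappa^*$ equal~$\pi^*$. If {\rm(S)} fails, then $\pi^*(L_k(P))\neq A_k$ and $\pi^*(C^*(P))\neq A$.
\end{lemma}
\begin{proof}
Let $C\in\Sigma_p$. By \eqref{vanish},
\[
f^*\Big(\sum_{v\in C}S_vR_{p,N_p}\Big)=\sum_{u\in\sing(G),\;f(u)\in C}S_uf^*(R_{p,N_p}).
\]
The same formula holds for $g$, because $f^*(R_{p,N_p})=g^*(R_{p,N_p})$. For singular $u$, we have $f(u)\in C$ if and only if $g(u)\in C$. Hence $Q_C$ lies in the pullback.

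The elements $S_vR_{p,N_p}$, $v\in V_p$, and $T_eT_e^*$, $e\in N_p$, are orthogonal idempotents with sum~$T_p$. By \eqref{vanish}, the $Q_w$ are therefore non-zero orthogonal idempotents, self-adjoint in the complex case, and
\begin{equation}\label{sumQ}
\sum_{w\in\kappa^{-1}(p)}Q_w=T_p.
\end{equation}
Next, we claim that
\begin{equation}\label{QT}
Q_wT_e=\delta_{w,c(e)}T_e,\qquad T_e^*Q_w=\delta_{w,c(e)}T_e^*.
\end{equation}
This is clear unless $w\in\Sigma_p$ with $p=s(e)$. In that case, if $e\in N_p$, then $R_{p,N_p}T_e=0$, and the second sum in $Q_w$ gives the first identity. If $e\notin N_p$, then $Q_wT_e=\sum_{v\in w}S_vT_e$, and we use Lemma~\ref{classes}(1). The second identity is symmetric.

The source and target relations of $L_k(\hP)$ follow from~\eqref{QT}. Furthermore,
\[
(Q_wT_e^*)(T_{e'}Q_{w'})=\delta_{e,e'}\delta_{w,w'}Q_w
\]
for all edges $(e,w)$, $(e',w')$. For $p\in\reg(\hP)=\reg(P)$, \eqref{sumQ} gives
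\[
\sum_{(e,w)\in s^{-1}(p)}T_eQ_wT_e^*=\sum_{e\in s^{-1}(p)}T_eT_e^*=Q_p.
\]
Thus $\Psi_k$ and $\Psi$ exist. They are injective by the uniqueness theorems, and their compositions with $\kappa^*$ equal $\pi^*$ by~\eqref{sumQ}.

Finally, suppose that $C\neq C'$ belong to $\Sigma_p$, and choose $v\in C$, $v'\in C'$. Let $\omega_v(a)$ be the coefficient of $\xi_v$ in~$a\xi_v$, and define $\omega_{v'}$ likewise. On $T_\alpha T_\beta^*$, both functionals equal $1$ if $\alpha=\beta=p$ and $0$ otherwise. So they agree on the image of $\pi^*$, by continuity in the C*-case. However, $\omega_v(Q_C)=1$ and $\omega_{v'}(Q_C)=0$.
\end{proof}

The next lemma adapts the matrix units from the standard proof that the degree-zero part of a graph C*-algebra is AF (cf.~\cite[Section~2.1]{aas}). We form them in $P$, so that they belong to the pullback, and use them to decompose the algebra of~$V$.

Let $K$ be a finite subgraph of $P$, and let $n\geq0$. For $\alpha\in FP(K)$ with $|\alpha|\leq n$, put
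\[
X_\alpha:=\begin{cases}K^1\cap s^{-1}(t(\alpha))&\text{if }|\alpha|<n,\\ \emptyset&\text{if }|\alpha|=n,\end{cases}
\qquad W_\alpha:=T_\alpha R_{t(\alpha),X_\alpha},\quad W_\alpha^*:=R_{t(\alpha),X_\alpha}T_\alpha^*.
\]
For two such paths, write $\alpha\sim\beta$ if they have the same length and the same target. In this case $X_\alpha=X_\beta$.

\begin{lemma}\label{matrix}
\leavevmode
\begin{enumerate}
\item We have $W_\alpha^*W_\beta=\delta_{\alpha,\beta}R_{t(\alpha),X_\alpha}$.
\item For every $a\in L_k(V)_0$, there are $K$, $n$, and $d_{\alpha\beta}\in D_{t(\alpha)}$ such that
\[
a=\sum_{\alpha\sim\beta}W_\alpha d_{\alpha\beta}W_\beta^*.
\]
Consequently, $W_\alpha^*aW_\beta=d_{\alpha\beta}R_{t(\alpha),X_\alpha}$ for $\alpha\sim\beta$, and $a=\sum_{\alpha\sim\beta}W_\alpha(W_\alpha^*aW_\beta)W_\beta^*$.
\item The algebra $A_k$ and the C*-algebra $A$ are each generated by their degree-zero part and the image of~$\pi^*$.
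\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $\alpha=\beta$ is clear. If neither path extends the other, then $T_\alpha^*T_\beta=0$. If $\beta$ begins with $\alpha e$, then $e\in X_\alpha$, so $R_{t(\alpha),X_\alpha}T_e=0$. The remaining case is symmetric.

(2) By \eqref{rules}, $a$ is a finite sum of elements $T_\alpha dT_\beta^*$ with $|\alpha|=|\beta|$, $t(\alpha)=t(\beta)$, and $d\in D_{t(\alpha)}$. Choose $K$ containing all these paths and $n$ bounding their lengths. Then
\[
T_\alpha dT_\beta^*=W_\alpha dW_\beta^*+\sum_{e\in X_\alpha}T_{\alpha e}(T_e^*dT_e)T_{\beta e}^*,
\]
and $T_e^*dT_e\in D_{t(e)}$. Induction on $n-|\alpha|$ gives the decomposition. The other two formulas follow from~(1).

(3) Both algebras are generated by their homogeneous elements. Let $a$ be such an element of degree $m>0$. It lies in the span, or closed span, of the elements $S_\mu S_\nu^*$ with $|\mu|\geq m$. Hence $a$ is the limit of the elements $\sum_{\alpha\in Y}T_\alpha(T_\alpha^*a)$, where $Y$ runs through the finite sets of paths of length $m$ in~$P$. In the algebraic case this net is eventually equal to~$a$. Each $T_\alpha^*a$ has degree zero and lies in the pullback. Negative degrees are symmetric.
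\end{proof}

\subsection{Leavitt path algebras}
We can now prove the first main result.

\begin{theorem}\label{mainL}
Let \eqref{square} be any pushout in the admissible category of graphs, and let $k$ be any field. Then
\[
\Psi_k\colon L_k(\hP)\longrightarrow L_k(E)\underset{L_k(G)}{\times}L_k(F)
\]
is an isomorphism of $\,\ZZ$-graded algebras. The induced diagram
\begin{equation}\label{Lsquare}
\begin{gathered}
\xymatrix@R=5mm{&L_k(P)\ar[dl]_{\iota_E^*}\ar[dr]^{\iota_F^*}&\\ L_k(E)\ar[dr]_{f^*}&&L_k(F)\ar[dl]^{g^*}\\ &L_k(G)&}
\end{gathered}
\end{equation}
is a pullback if and only if {\rm(S)} holds. In particular, it is a pullback whenever $E$ and $F$ have no infinite emitters.
\end{theorem}
\begin{proof}
First, we observe that
\begin{equation}\label{constants}
D_p\cap A_k=kT_p\qquad\text{for all }p\in P^0.
\end{equation}
Indeed, $f^*-g^*$ maps $d=\sum_{v\in V_p}\lambda(v)S_v$ to $\sum_{u\in G_p}\big(\lambda(f(u))-\lambda(g(u))\big)S_u$. As $\Gamma_p$ is connected, this vanishes exactly when $\lambda$ is constant.

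By Lemmas~\ref{psi} and~\ref{matrix}, $\Psi_k$ is an isomorphism once its image contains every element of $A_k$ of the form $dR_{p,X}$, with $d=\sum_{v\in V_p}\lambda(v)S_v$. Take such an element and put $Y:=X\cup N_p$. Then
\[
dR_{p,X}=dR_{p,Y}+\sum_{e\in Y\setminus X}T_e(T_e^*dT_e)T_e^*.
\]
For $e\in Y\setminus X$, we have $T_e^*dT_e=T_e^*(dR_{p,X})T_e\in D_{t(e)}\cap A_k$. By \eqref{constants}, the last sum lies in the image of $\pi^*$, and so in the image of~$\Psi_k$. In particular, $dR_{p,Y}\in A_k$, which means that
\[
\sum_{u\in G_p}\big(\lambda(f(u))-\lambda(g(u))\big)S_uf^*(R_{p,Y})=0.
\]
Multiplying by $S_u$ and using \eqref{vanish}, we get $\lambda(f(u))=\lambda(g(u))$ for every singular $u\in G_p$. Thus $\lambda$ has a constant value $\lambda_C$ on each $C\in\Sigma_p$. Using \eqref{vanish} once more, we obtain
\[
dR_{p,Y}=\sum_{C\in\Sigma_p}\lambda_C\sum_{v\in C}S_vR_{p,Y}=\sum_{C\in\Sigma_p}\lambda_CQ_CR_{p,Y},
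\]
which lies in the image of~$\Psi_k$.

If (S) holds, then $\kappa$ is an isomorphism, so $\pi^*=\Psi_k\circ\kappa^*$ is an isomorphism onto~$A_k$. The converse is part of Lemma~\ref{psi}. Finally, if $V$ has no infinite emitters, then neither has $P$, because the sets $V_p$ are finite. Condition (S) is then vacuous.
\end{proof}

\subsection{Graph C*-algebras}
The pullback $A$ can be larger than the closure of~$A_{\mathbb C}$. To measure the difference, we compare two commutative C*-algebras:
\begin{align*}
B&:=A\cap C_0(\partial V)=\{h\in C_0(\partial V)\mid h\circ f=h\circ g\text{ on }\partial G\},\\
\widehat B&:=\Psi(C_0(\partial\hP))=\overline{\operatorname{span}}\{T_\alpha Q_wT_\alpha^*\mid \alpha\in FP(P),\ \kappa(w)=t(\alpha)\}\subseteq B.
\end{align*}
Here we used \eqref{natural} and the identity $\Psi(S_{\alpha^w})=\Psi(\kappa^*(S_\alpha)S_w)=T_\alpha Q_w$.

\begin{lemma}\label{generate}
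The C*-algebra $A$ is generated by $B$ and $\pi^*(C^*(P))$. The map $\Psi$ is onto $A$ if and only if $B=\widehat B$.
\end{lemma}
\begin{proof}
Let $a\in A$ have degree zero, and let $\varepsilon>0$. Choose $a'\in L_{\mathbb C}(V)_0$ with $\|a-a'\|<\varepsilon$, and choose $K$ and $n$ for $a'$ as in Lemma~\ref{matrix}(2). Define
\[
\Theta(b):=\sum_{\alpha\sim\beta}W_\alpha\Phi(W_\alpha^*bW_\beta)W_\beta^*,\qquad b\in C^*(V)_0.
\]
By Lemma~\ref{matrix}(1), the row $(W_\alpha)$ indexed by one $\sim$-class is a partial isometry, and different classes have orthogonal range projections. As $\Phi$ is completely contractive, $\Theta$ is contractive. It fixes $a'$ by Lemma~\ref{matrix}(2), so $\|a-\Theta(a)\|<2\varepsilon$. Each $W_\alpha^*aW_\beta$ lies in $A$, so $\Phi(W_\alpha^*aW_\beta)\in B$ by~\eqref{natural}. Together with Lemma~\ref{matrix}(3), this proves the first claim. It also shows that $\Psi$ is onto if $B=\widehat B$.

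Conversely, if $\Psi$ is onto, then $B\subseteq\Psi(C^*(\hP)_0)$ by equivariance. The latter algebra is the closed span of the elements $T_\alpha Q_wT_\beta^*$ with $|\alpha|=|\beta|$. Since $\Phi(T_\alpha Q_wT_\beta^*)=\delta_{\alpha,\beta}T_\alpha Q_wT_\alpha^*$, we get $B=\Phi(B)\subseteq\widehat B$.
\end{proof}

We define two equivalence relations $\cR\subseteq\widehat\cR$ on $\partial V$. Both relate only paths with the same image in~$P$. For finite boundary paths with the same image, both relations require that the two ends lie in the same singular class. Infinite paths with the same image are always related by $\widehat\cR$, and they are related by $\cR$ if and only if they are $\approx$-parallel. Thus (I) says that $\cR=\widehat\cR$.

\begin{lemma}\label{spectrum}
The algebras $\widehat B$ and $B$ consist of all functions in $C_0(\partial V)$ that are constant on the classes of $\widehat\cR$ and $\cR$, respectively. Each algebra separates the classes of its relation.
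\end{lemma}
\begin{proof}
Both algebras contain all $T_p$, so they vanish at no point. By the Stone--Weierstrass theorem, it suffices to determine the pairs of points that they do not separate. For $h\in C_0(\partial V)$, $\mu y\in\partial V$, and $\alpha=\pi(\mu)$, we have
\begin{equation}\label{shift}
(T_\alpha hT_\alpha^*)(\mu y)=h(y),\qquad (T_\alpha^*hT_\alpha)(y)=h(\mu y).
\end{equation}
The function $T_\alpha hT_\alpha^*$ vanishes outside $\pi^{-1}(Z(\alpha))$, and $T_\alpha T_\alpha^*$ is the characteristic function of this set.

\emph{Step 1: the algebra $\widehat B$.}
The functions $T_\alpha T_\alpha^*$ separate boundary paths with different images. By \eqref{QT}, $Q_w(y)=\delta_{w,c(\pi(y_1))}$ if $y$ has positive length. For a singular vertex $v$, the value $Q_w(v)$ is $1$ if $w$ is the class of $v$, and $0$ otherwise. With \eqref{shift}, this shows that $\widehat\cR$ is the set of pairs not separated by~$\widehat B$. In particular, $\widehat\cR$ is closed.

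Let $\cR_B\subseteq\widehat\cR$ be the closed equivalence relation formed by the pairs not separated by~$B$. We need to show that $\cR_B=\cR$.

\emph{Step 2: $\cR_B\subseteq\cR$.}
Remove from $\widehat\cR$ all open sets $Z(\mu)\times Z(\nu)$ with $\pi(\mu)=\pi(\nu)$ and $t(\mu)\not\approx t(\nu)$. By (R1) and (R2), no pair of finite boundary paths is removed. What remains is therefore $\cR$, so $\cR$ is closed. By (R1), it contains $(f(x),g(x))$ for every $x\in\partial G$.

Let $(y,z)\in\widehat\cR\setminus\cR$ and $p:=\pi(s(y))$. Both paths lie in $U:=\pi^{-1}(Z(p))$, which is compact, open, and a union of $\cR$-classes. The quotient of a compact Hausdorff space by a closed equivalence relation is compact Hausdorff. Hence some continuous function on $U$ is constant on the $\cR$-classes and separates $y$ from~$z$. Its extension by zero belongs to $B$, so $(y,z)\notin\cR_B$.

\emph{Step 3: $\cR\subseteq\cR_B$.}
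The algebra $B$ is stable under $h\mapsto T_\alpha hT_\alpha^*$ and $h\mapsto T_\alpha^*hT_\alpha$. By \eqref{shift}, whenever $\mu y,\nu z\in\partial V$ and $\pi(\mu)=\pi(\nu)$,
\begin{equation}\label{invariant}
(y,z)\in\cR_B\iff(\mu y,\nu z)\in\cR_B.
\end{equation}
Since $\sing(G)\subseteq\partial G$, any two vertices in the same singular class are related by~$\cR_B$. By \eqref{invariant}, all pairs of finite paths in $\cR$ belong to~$\cR_B$.

For infinite paths, consider the relation
\[
\rho:=\{(s(y),s(z))\mid(y,z)\in\cR_B\}.
\]
Every vertex of $V$ or $G$ is the source of a boundary path, so $\rho$ is reflexive and satisfies~(R1). It is symmetric, and it satisfies (R2) by~\eqref{invariant}. Suppose that $y$ and $z$ are $\rho$-parallel. For each $n$, choose $(y^{(n)},z^{(n)})\in\cR_B$ with the sources $y(n)$ and~$z(n)$. The pairs
\[
(y_1\ldots y_ny^{(n)},\;z_1\ldots z_nz^{(n)})
\]
lie in $\cR_B$ by \eqref{invariant} and converge to $(y,z)$. Thus $\rho$-parallel paths are related by~$\cR_B$. As $\cR_B$ is transitive, $\rho$ satisfies (R3). By minimality, $\approx$ is contained in~$\rho$. Hence $\approx$-parallel paths are $\rho$-parallel, and so they are related by~$\cR_B$.
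\end{proof}

This brings us to the second main result.

\begin{theorem}\label{mainC}
Let \eqref{square} be any pushout in the admissible category of graphs. Then the gauge-equivariant embedding
\[
\Psi\colon C^*(\hP)\longrightarrow C^*(E)\underset{C^*(G)}{\times}C^*(F)
\]
is an isomorphism if and only if {\rm(I)} holds. The induced diagram
\begin{equation}\label{Csquare}
\begin{gathered}
\xymatrix@R=5mm{&C^*(P)\ar[dl]_{\iota_E^*}\ar[dr]^{\iota_F^*}&\\ C^*(E)\ar[dr]_{f^*}&&C^*(F)\ar[dl]^{g^*}\\ &C^*(G)&}
\end{gathered}
\end{equation}
is a pullback if and only if both {\rm(S)} and {\rm(I)} hold. If $E^0$ and $F^0$ are finite, then {\rm(I)} is automatic.
\end{theorem}
\begin{proof}
By Lemma~\ref{generate}, $\Psi$ is onto if and only if $B=\widehat B$. By Lemma~\ref{spectrum}, this is equivalent to $\cR=\widehat\cR$, which is~(I). If (S) and (I) hold, then $\pi^*=\Psi\circ\kappa^*$ is an isomorphism onto~$A$. Conversely, if $\pi^*$ is onto $A$, then so is $\Psi$, which gives (I), and (S) holds by Lemma~\ref{psi}. If $E^0$ and $F^0$ are finite, then $P$ contains no ray, and Lemma~\ref{bounded} applies.
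\end{proof}

\subsection{Leavitt pullbacks that are not C*-pullbacks}
By Theorems~\ref{mainL} and~\ref{mainC}, if \eqref{Csquare} is a pullback, then so is~\eqref{Lsquare}. We now determine the graphs over which the converse holds.

\begin{theorem}\label{ray}
For a graph $P$, the following are equivalent:
\begin{enumerate}
\item $P$ contains a ray;
\item $P$ is the top graph of a pushout \eqref{square} in the admissible category such that \eqref{Lsquare} is a pullback for every field, but \eqref{Csquare} is not a pullback.
\end{enumerate}
\end{theorem}
\begin{proof}
In the situation of (2), (S) holds and (I) fails, so $P$ contains a ray by Lemma~\ref{bounded}.

Conversely, let $e_1e_2\ldots$ be a ray with the consecutive vertices $p_0,p_1,\ldots$ Put $J_{p_n}:=\{0,1,\ldots,3^n\}$, and put $J_p:=\{0,1\}$ for all other vertices. Define $\tau_e\colon J_{t(e)}\to J_{s(e)}$ by
\[
\tau_{e_n}(3j):=j,\qquad\tau_{e_n}(3j+1):=j+1,\qquad\tau_{e_n}(3j+2):=j
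\]
for the edges of the ray, and by $\tau_e(i):=i\bmod2$ for all other edges. These maps preserve parity and send pairs of consecutive integers to pairs of consecutive integers. The maps $\tau_{e_n}$ are surjective on integers and on such pairs. Define a graph $V$ by
\begin{gather*}
V^0:=\{(p,i)\mid p\in P^0,\ i\in J_p\},\qquad V^1:=\{(e,i)\mid e\in P^1,\ i\in J_{t(e)}\},\\
s(e,i):=(s(e),\tau_e(i)),\qquad t(e,i):=(t(e),i).
\end{gather*}
Then $V=E\sqcup F$, where $E$ carries the even labels and $F$ the odd ones. Define $G$ by the same formulas, with the pairs $\{i,i+1\}\subseteq J_p$ as labels. Let $f$ and $g$ select the even and the odd member of a pair. These are proper target-bijective homomorphisms. Their pushout is $P$, and $\pi$ forgets the labels, so $\pi$ is also proper and target bijective.

A vertex over $p$ with the label $0$, $1$, or $\{0,1\}$ emits a finite non-zero number of lifts of each edge in~$s^{-1}(p)$. So it is singular exactly when $p$ is. Every other vertex lies over some $p_n$ and emits only lifts of $e_{n+1}$. It emits at least one of them, so it is regular. It follows that $f$, $g$, and $\pi$ are admissible and that (S) holds. By Theorem~\ref{mainL}, \eqref{Lsquare} is a pullback.

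For $n\geq1$, put $\gamma_n:=e_1\ldots e_n$ and
\[
h_n:=\sum_{i=0}^{3^n}\frac{i}{3^n}\,T_{\gamma_n}S_{(p_n,i)}T_{\gamma_n}^*\in C_0(\partial V).
\]
Since $|i-3\tau_{e_{n+1}}(i)|\leq2$, we have
\begin{equation}\label{estimate}
|h_{n+1}-h_n|\leq2\cdot3^{-n-1}\quad\text{on }\pi^{-1}(Z(\gamma_{n+1})).
\end{equation}
If the image of a boundary path begins with $\gamma_n$ but not with $\gamma_{n+1}$, then its vertex after $n$ edges has the label $0$ or~$1$. At such a path, $h_{n+1}=0$ and $0\leq h_n\leq3^{-n}$. Both functions vanish at all remaining paths. Hence $\|h_{n+1}-h_n\|\leq3^{-n}$, and $h_n$ converges to some $h\in C_0(\partial V)$. As $\|h_n\circ f-h_n\circ g\|\leq3^{-n}$, we have $h\in B$.

The ray has lifts $y$ and $z$ with $y(n)=(p_n,0)$ and $z(n)=(p_n,3^n)$, and $h(y)=0$, $h(z)=1$. By Lemma~\ref{spectrum}, $(y,z)\in\widehat\cR\setminus\cR$. Thus (I) fails, and \eqref{Csquare} is not a pullback.
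\end{proof}

\begin{example}
Let $P$ be the ray itself, so that $C^*(P)$ is the algebra $\mathcal K$ of compact operators. We claim that the above construction gives
\[
A\cong C([0,1])\otimes\mathcal K .
\]
Indeed, with $\gamma_0:=p_0$, the elements $T_{\gamma_m}^*T_{\gamma_n}$ are matrix units, and the sums of the diagonal ones form an approximate unit of~$A$. Hence $A\cong T_{p_0}AT_{p_0}\otimes\mathcal K$. A finite path beginning over $p_0$ is determined by its end, so $T_{p_0}C^*(V)T_{p_0}=C(U)$, where $U$ is the space of lifts of the ray. By Lemma~\ref{spectrum}, $T_{p_0}AT_{p_0}=C(U/\cR)$.

By \eqref{estimate}, $|h-h_n|\leq3^{-n}$ on~$U$. Therefore the compact set $h(U)$ is all of~$[0,1]$. Also, if $h(y)=h(z)$, then the labels of $y(n)$ and $z(n)$ differ by at most~$2$, so $(y,z)\in\cR$ by Lemma~\ref{bounded}. Thus $h$ induces a homeomorphism $U/\cR\to[0,1]$. In particular, all four graph C*-algebras are AF, but the pullback is not.
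\end{example}

\section{Applications in noncommutative topology}

\subsection{One-injective pushouts}
For an injective admissible $\varphi\colon H'\to H$, put
\[
\Br(\varphi):=\varphi(\reg(H'))\cap\sing(H).
\]
This is the set of breaking vertices for the complement of the image of~$\varphi$. If $f$ is injective, so is $\iota_F$, and the remaining hypotheses of \cite[Theorem~6.4]{ht} read:
\begin{enumerate}
\item[(P2)] $g$ is injective on $f^{-1}(\Br(f))$,
\item[(P3)] $\iota_E(\Br(f))\subseteq\Br(\iota_F)$.
\end{enumerate}
The next corollary contains the main theorems of~\cite{ht}. When $g$ is also injective, its C*-algebraic criterion is the case of ordinary graphs in the theorem of Brooker and Spielberg~\cite{bs}.

\begin{corollary}\label{oneinj}
Let $f$ and $g$ be admissible, with $f$ injective. Then \eqref{square} is a pushout in the admissible category, $A_k\cong L_k(\hP)$, and $A\cong C^*(\hP)$. Each of the diagrams \eqref{Lsquare} and \eqref{Csquare} is a pullback if and only if {\rm(P2)} and {\rm(P3)} hold.
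\end{corollary}
\begin{proof}
A component of $\Gamma$ is either a single node of $E^0$, or a finite star with a center $w\in F^0$ and the leaves $f(u)$, $u\in g^{-1}(w)$. Hence Proposition~\ref{exist} applies, and (I) holds by Lemma~\ref{bounded}.

It remains to identify~(S). If $u\in g^{-1}(w)$ is singular, then $w$ and $f(u)$ lie in one singular class. So the singular classes in the star are the class of $w$, if $w$ is singular, and the singletons formed by the leaves in~$\Br(f)$. Therefore (S) holds if and only if $g$ is injective on $f^{-1}(\Br(f))$ and maps this set into~$\reg(F)$. The first requirement is (P2). The second is (P3), because $\iota_F$ is injective and $\iota_E(\Br(f))\subseteq\sing(P)$.
\end{proof}

\begin{example}
Let $G$ be a single loop. Obtain each of $E$ and $F$ by adding a sink and countably infinitely many edges from the base of the loop to the sink. Then (P3) fails. The graph $P$ has three vertices, whereas $\hP$ has four: two sinks and two infinite emitters $v_E$, $v_F$. Each of $v_E$, $v_F$ emits infinitely many edges to its own sink. For one of the two choices in the definition of $c$, the remaining edges are a loop at $v_E$ and an edge from $v_E$ to~$v_F$. The pullback algebras are the algebras of this four-vertex graph.
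\end{example}

\subsection{Finite colimits and multipullbacks}
Gluing more than two pieces needs no new arguments.

\begin{corollary}\label{colimit}
Let $(E_i)$ be a finite diagram that has a cocone in the admissible category. Then its colimit $P$ in the category of graphs is also its colimit in the admissible category. There is an out-splitting $\hP$ of $P$ such that $\varprojlim L_k(E_i)\cong L_k(\hP)$ as graded algebras. If $P$ contains no ray, then also $\varprojlim C^*(E_i)\cong C^*(\hP)$ equivariantly. If no $E_i$ has an infinite emitter, then $\hP=P$ and these isomorphisms are the canonical ones.
\end{corollary}
\begin{proof}
Let $V$ be the disjoint union of the graphs~$E_i$. Let $G$ be the disjoint union of the domains of all arrows of the diagram. Define $f,g\colon G\to V$ on the summand of an arrow $\varphi$ by the inclusion and by $\varphi$, respectively. Both maps are admissible because the diagram is finite. Their coequalizer is $P$, and the two limits are the equalizers of $f^*$ and~$g^*$.

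The proofs of Proposition~\ref{exist}, Theorems~\ref{mainL} and~\ref{mainC}, and the lemmas leading to them use only that $f,g\colon G\to V$ are admissible with the coequalizer~$\pi$. They never use the decomposition $V=E\sqcup F$. So they apply here and give all the claims.
\end{proof}

In particular, for finite graphs, both functors turn every finite colimit that exists in the admissible category into a limit.

\subsection{The Mayer--Vietoris sequence}
One reason for working with one-surjective pullbacks is that they yield the Mayer--Vietoris sequence in K-theory. Some hypothesis is needed for this. For instance, if $E$ and $F$ are single vertices and $G$ consists of two vertices, then the sequence below is not exact at $K_0(C^*(G))$. Here $\Gamma$ contains a cycle. For the squares \eqref{Csquare}, the absence of cycles in $\Gamma$ can replace surjectivity.

\begin{proposition}\label{mv}
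Assume that the graphs in \eqref{square} are countable, all components of $\,\Gamma$ are finite trees, and {\rm(S)} holds. Then there is an exact sequence
\begin{multline*}
0\to K_1(C^*(P))\to K_1(C^*(E))\oplus K_1(C^*(F))\to K_1(C^*(G))\\
\to K_0(C^*(P))\to K_0(C^*(E))\oplus K_0(C^*(F))\to K_0(C^*(G))\to0,
\end{multline*}
in which the maps preserving the degree are $K_*(\pi^*)$ and $K_*(f^*)-K_*(g^*)$.
\end{proposition}
\begin{proof}
Write $\ZZ[X]$ for the group of finitely supported functions $X\to\ZZ$. The Toeplitz extension of $C^*(H)$ gives the exact sequence
\begin{equation}\label{kth}
0\to K_1(C^*(H))\to\ZZ[\reg(H)]\stackrel{\Delta_H}{\longrightarrow}\ZZ[H^0]\to K_0(C^*(H))\to0
\end{equation}
(see \cite[Section~6]{k04}). Here $\ZZ[H^0]$ is the $K_0$-group of the Toeplitz algebra, with the basis given by the vertex projections. The group $\ZZ[\reg(H)]$ is the $K_0$-group of the ideal, with the basis given by the gap projections $S_v-\sum_{e\in s^{-1}(v)}S_eS_e^*$. For an admissible $\varphi$, the formula \eqref{induced} also defines a homomorphism of Toeplitz algebras (see \cite[Corollary~3.5]{sst}). It sends the gap projection at $v$ to the sum of the gap projections at the vertices of~$\varphi^{-1}(v)$. Thus \eqref{kth} is natural, with $\varphi$ acting on the two middle terms by precomposition.

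Since the components of $\Gamma$ are finite trees, the sequence
\[
0\to\ZZ[P^0]\stackrel{\pi^*}{\longrightarrow}\ZZ[V^0]\xrightarrow{f^*-g^*}\ZZ[G^0]\to0
\]
is exact. The singular nodes and links form a subforest of $\Gamma$, whose components are indexed by $\sing(P)$ by~(S). So the corresponding sequence for singular vertices is exact too. Restriction of functions maps the first sequence onto the second. The kernels therefore form an exact sequence
\[
0\to\ZZ[\reg(P)]\to\ZZ[\reg(V)]\to\ZZ[\reg(G)]\to0.
\]
The snake lemma, applied to $(\Delta_P,\Delta_V,\Delta_G)$, completes the proof.
\end{proof}

\subsection{Multichamber quantum spheres}
Let $L_{2n-1}$ be the graph with the vertices $1,\ldots,n$ and one edge from $i$ to $j$ whenever $i\leq j$. For a finite set $X$, form the graph $M^n_X$ by adding one sink for each element of $X$ and one edge from each vertex of $L_{2n-1}$ to each sink. For $|X|=1$ and $|X|=2$, its C*-algebra is that of the quantum ball $B_q^{2n}$ and of the quantum sphere $S_q^{2n}$, respectively~\cite{hs02,hs08}. For $|X|=m+1$, we obtain the multichamber quantum sphere $S^{2n}_{m,q}$ of \cite[Section~7.1]{ht}.

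Every map of finite sets $X\to Y$ induces an admissible homomorphism $M^n_X\to M^n_Y$, and this construction preserves pushouts. As the graphs are finite, (S) and (I) hold. Hence Theorem~\ref{mainC} gives, for arbitrary maps of finite sets $Y\leftarrow X\to Y'$,
\[
C^*\big(M^n_{Y\amalg_XY'}\big)\;\cong\;C^*(M^n_Y)\underset{C^*(M^n_X)}{\times}C^*(M^n_{Y'}).
\]

For example, let $X=\{1,2,3\}$, let $Y$ be its quotient identifying $1$ with $2$, and let $Y'$ be its quotient identifying $2$ with~$3$. These two maps collapse different chambers of a two-chamber sphere. We obtain the pullback diagram of unital $U(1)$-C*-algebras
\[
\xymatrix@R=5mm{&C(B_q^{2n})\ar[dl]\ar[dr]&\\ C(S_q^{2n})\ar[dr]_{f^*}&&C(S_q^{2n}).\ar[dl]^{g^*}\\ &C(S^{2n}_{2,q})&}
\]
Neither $f^*$ nor $g^*$ is surjective, since the functionals $\omega_v$ of two identified sinks agree on the respective image. Nevertheless, the gluing graph is a forest, so Proposition~\ref{mv} provides the Mayer--Vietoris sequence for this pullback.

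\end{document}
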